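# The kernel formula for Bessel functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the kernel formula for every Whittaker function of every irreducible generic representation of $GL(n)$ over a non-archimedean local field, at every point of the group. In general the integral is defined by analytic continuation. We determine exactly which Whittaker functions make it absolutely convergent. For a unitary representation, all of them do.

## 1. Introduction

Let $F$ be a non-archimedean local field of any characteristic, and let $\pi$ be an irreducible generic representation of $G_n=GL(n,F)$, $n\ge2$, with Whittaker model $\mathcal W$. Its Bessel function is defined on the open Bruhat cell by the stable integral
$$\int^*_{N_n}W(gu)\psi^{-1}(u)\,du=j_\pi(g)W(I),\qquad W\in\mathcal W.$$
The kernel formula is the identity
$$W(g)=\int_{N_{n-1}\backslash G_{n-1}}j_\pi(gh^{-1})W(h)\,dh.\tag{1.1}$$
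It describes the action of $G_n$ on the Kirillov model.

Formulas of this kind are due to Soudry [So] for $n=2$ and to Baruch [Ba1] for $n=3$. For general $n$, Chai [Ch] proved (1.1) on the open cell, as an iterated integral, when $\pi$ is supercuspidal or $W$ is a Howe vector of large level. He observed that local integrability of $j_\pi$ would give absolute convergence in the supercuspidal case. For general $\pi$ he expected the formula to hold for many Whittaker functions, but not for all.

Local integrability has since been proved by Miao [Mi] for $GL(n,\mathbb Q_p)$, by Cai, Chai and Liu [CCL] for split $p$-adic groups of type $A$, and by Cai, Chai, Liu and Yang [CCLY] for all split $p$-adic groups. It controls (1.1) when $W|_{G_{n-1}}$ has compact support modulo $N_{n-1}$, as in both of Chai's cases. For other $W$ one needs the size of $j_\pi$ at infinity. Moreover, (1.1) concerns only the open piece, $r=n-1$, of the decomposition
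$$G_n=\bigsqcup_{r=0}^{n-1}N_nZ_nw_rP_n,\qquad w_r=\begin{pmatrix}&I_{n-r}\\ I_r&\end{pmatrix},$$
where $Z_n$ is the center and $P_n$ is the mirabolic subgroup.

We treat all $W$ and all $r$. Put
$$N^{(r)}=\left\{\begin{pmatrix}u&*\\&I_{n-r}\end{pmatrix}:u\in N_r\right\},\qquad X_r=\left\{\begin{pmatrix}I_r&&\\ *&I_{n-r-1}&\\&&1\end{pmatrix}\right\}.$$
For $h$ in the open cell of $G_r$, define $j^{(r)}_\pi(h)$ by
$$\int^*_{N^{(r)}}W(w_rhu)\psi^{-1}(u)\,du=j^{(r)}_\pi(h)W(I)\tag{1.2}$$
(see section 4). These are among the Bessel functions that Baruch [Ba2] attaches to Weyl elements, and $j_\pi^{(n-1)}(h)=j_\pi(w_{n-1}h)$. Set
$$\mathcal I_r(s,W)=\int_{N_r\backslash G_r}j_\pi^{(r)}(h^{-1})\int_{X_r}W(xh)\,dx\;|\det h|^s\,dh.$$

**Theorem 1** (kernel formula). *Let $1\le r\le n-1$ and $W\in\mathcal W$. The integral $\mathcal I_r(s,W)$ converges absolutely for $\operatorname{Re}s$ large. It is a rational function of $q^{-s}$, regular at $s=0$, and*
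$$W(w_r)=\mathcal I_r(0,W).$$
*If the integral converges absolutely at $s=0$, then its value there is $W(w_r)$.*

Applied to the right translates $R(p)W$, $p\in P_n$, this recovers $W$ on all of $G_n$ from its restriction to $P_n$. For $r=n-1$ it is (1.1).

The range of absolute convergence depends on two sets of exponents. Let $z_k=\operatorname{diag}(\varpi I_k,I_{n-k})$. Define $\sigma_k(W)\in\mathbb R\cup\{\infty\}$ as the supremum of the $\sigma$ such that, for each $p\in P_n$,
$$W(z_k^lp)=O\big(q^{-l(\sigma+k(n-k)/2)}\big)\qquad(l\to\infty).$$

For $I\subset\{1,\dots,n-1\}$, let $M_IU_I$ be the standard parabolic subgroup whose blocks end at the elements of $I\cup\{n\}$. Let $\chi$ be the central character of an irreducible subquotient of the normalized Jacquet module $\tilde\pi_{U_I}$ of the contragredient. Define $y$ by $y(0)=0$ and $|\chi(z_k)|=q^{-y(k)}$ for $k\in I$. Extend it linearly between these points, and by $\infty$ beyond the last one. We call $(I,y)$ a *polygon*, and put
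$$\tau_r(k)=\min\{y(k):(I,y)\text{ a polygon},\ I\subset\{1,\dots,r\}\}.$$

**Theorem 2.** *Let $1\le r\le n-1$ and $W\in\mathcal W$. The integrals $\mathcal I_r(0,R(p)W)$ converge absolutely for all $p\in P_n$ if and only if*
$$\sigma_k(W)+\tau_r(k)+k>0\qquad\text{for }1\le k\le r.$$

Write $\pi=\pi_1|\det|^{e_1}\times\dots\times\pi_t|\det|^{e_t}$, with $\pi_i$ unitary and square integrable and $e_i\in\mathbb R$.

**Corollary 3.** *If $\max e_i-\min e_i<1$, in particular if $\pi$ is unitary, then the kernel formula converges absolutely for all $W$ and all $r$. If all the $\pi_i$ are characters, this inequality is also necessary, for each $r$.*

Thus (1.1) cannot hold as an absolutely convergent integral for all $\pi$ and $W$, and Theorem 2 identifies the class that Chai expected. For $r=1$, compare the kernels of Voronoi summation in [JLi], [JLu].

The proof combines Chai's use of Howe vectors with Bernstein's pairing [Be]. The main new points are a maximum principle for the support of Howe vectors (Lemma 3.1) and upper and lower bounds for Bessel functions at infinity (Propositions 4.3 and 6.2). Local integrability is reproved along the way.

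Sections 2 and 3 concern Whittaker functions and Howe vectors. Section 4 constructs and bounds the Bessel functions. Theorem 1 is proved in section 5, and the other two results in section 6.

**Notations.** The symbols $\mathcal O,\mathfrak p,\varpi,q$ have their usual meaning. In $G_k$ we have $K_k=GL(k,\mathcal O)$, the diagonal torus $A_k$, the upper unipotent group $N_k$, the lower triangular group $\bar B_k$, and the antidiagonal permutation matrix $\omega_k$. The group $P_k$ consists of the matrices with last row $\mathbf e_k=(0,\dots,0,1)$. We embed $G_k$ in the upper left corner of $G_n$, and put $\delta_k(a)=\prod_{i<j\le k}|a_i/a_j|$.

The character $\psi$ of $F$ has conductor $\mathcal O$, and $\psi(u)=\psi(\sum u_{i,i+1})$ on $N_k$. We take $\operatorname{vol}(\mathcal O)=1$ and product measures on unipotent groups. As in [Ch], the invariant measure on $N_k\backslash G_k$ is the one given on $\bar B_k$ by $\prod_i|b_{ii}|^{i-k-1}\prod_{i\ge j}db_{ij}$.

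Let $\widetilde{\mathcal W}$ be the $\psi^{-1}$-Whittaker model of $\tilde\pi$. Let $\mathcal S\subset\mathcal W$ consist of the functions whose restriction to $G_{n-1}$ has compact support modulo $N_{n-1}$. We use the following results of Gelfand and Kazhdan (see [BZ1]).

- Whittaker functionals are unique up to scalars.
- $\mathcal S|_{G_{n-1}}=C_c^\infty(N_{n-1}\backslash G_{n-1},\psi)$.
- With $g^\iota=\omega_n{}^tg^{-1}\omega_n$ and $W^\iota(g)=W(g^\iota)$, we have $\widetilde{\mathcal W}=\mathcal W^\iota$.

For $\lambda\in\mathbb Z^r$ put $\varpi^\lambda=\operatorname{diag}(\varpi^{\lambda_i})\in G_r$, $\|\lambda\|=\sum|\lambda_i|$, and $l_k(\lambda)=\lambda_k-\lambda_{k+1}$, where $\lambda_{r+1}=0$. Thus $\varpi^\lambda=\prod_{k\le r}z_k^{l_k(\lambda)}$. Write $H(h)=\lambda$ if $h\in N_r\varpi^\lambda K_r$. For $c\ge0$ let
$$\Lambda_c=\{\lambda:l_k(\lambda)\ge-c\text{ for }1\le k\le r\},\qquad\Omega_c=H^{-1}(\Lambda_c).$$
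We write $\mu\le\lambda$ if $\lambda-\mu$ is a sum of positive coroots of $G_r$.

## 2. Whittaker functions

The material in this section is essentially standard. Let $W$ lie in $\mathcal W$ or $\widetilde{\mathcal W}$, and let $1\le r\le n-1$. By smoothness, $W|_{G_r}$ is supported in some $\Omega_c$. For $i<n$ and a column $v\in F^i$, put $n_i(v)=\left(\begin{smallmatrix}I_i&v\\&1\end{smallmatrix}\right)\in G_{i+1}$. Then
$$W(gn_i(v))=\psi(\mathbf e_igv)^{\pm1}W(g),\qquad g\in G_i.\tag{2.1}$$
This has two consequences.

**(A)** The last row $\mathbf e_ig$ is bounded on the support of $W|_{G_i}$.

**(B)** For $f\in C_c^\infty(F^i)$, the function $f(\mathbf e_ig)W(g)$ on $G_i$ is the restriction of a linear combination of the $R(n_i(v))W$.

Write $U_k=U_{\{k\}}$. A function of the form $R(u)W-W$ with $u\in U_k$ vanishes at $\varpi^\lambda$ when $l_k(\lambda)$ is large. It also vanishes at $g\in G_k$ when $\mathbf e_kg$ is small. Jacquet modules have finite length, so there is a polynomial $Q$ with $Q(0)\ne0$ such that every $Q(R(z_k))W$ is a sum of such functions. We fix one $Q$ for all $k$ and both models.

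**Lemma 2.1.** *In (a) and (b), $\lambda\in\mathbb Z^r$ and $\kappa\in K_r$ are arbitrary, and $C$ is a constant.*

*(a) Let $W\in\mathcal W$, and let $t_k\le\sigma_k(W)$ be real numbers. Then*
$$\delta_n^{-1/2}(\varpi^\lambda)|W(\varpi^\lambda\kappa)|\ll(1+\|\lambda\|)^Cq^{-\sum_kt_kl_k(\lambda)}.$$
*If $\sigma_k(W)<\infty$, then $\limsup_l q^{l\sigma_k(W)}\delta_n^{-1/2}(z_k^l)|W(z_k^lp)|>0$ for some $p\in P_n$.*

*(b) Let $V\in\widetilde{\mathcal W}$. Then*
$$\delta_n^{-1/2}(\varpi^\lambda)|V(\varpi^\lambda\kappa)|\ll(1+\|\lambda\|)^C\sum_{(I,y)}q^{-\sum_{k\in I}y(k)l_k(\lambda)}.$$
*The sum is over the polygons with $I\subset\{1,\dots,r\}$ and $|l_k(\lambda)|\le C$ for all $k\le r$ outside $I$.*

*(c) For each polygon $(I,y)$ there is $V\in\widetilde{\mathcal W}$ with $|V(a)|=\delta_n^{1/2}(a)q^{-\sum y(k)l_k}$ for all $a=\prod_{k\in I}z_k^{l_k}$, $l_k\ge0$.*

*Proof.* There are finitely many $K_r$-translates, so we may take $\kappa=1$. Let $\mathcal E^0$ be the space of finitely supported sequences on $\mathbb Z$. For $x\in\mathbb C^\times$, let $\mathcal E^x$ consist of the sequences which vanish for $l<0$ and equal a polynomial times $x^l$ for $l\ge0$. Put $\mathcal E=\bigoplus_{x\in\mathbb C}\mathcal E^x$.

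Regard $f_W=\delta_n^{-1/2}(\varpi^\lambda)W(\varpi^\lambda)$ as a function of $(l_1,\dots,l_r)$. It is supported in some $\Lambda_c$, and it becomes finitely supported when $W$ is replaced by $\prod_kQ(R(z_k))W$. Partial fractions for its generating series give $f_W\in\mathcal E^{\otimes r}$. The bases $x$ and the degrees that occur lie in finite sets determined by $Q$.

Suppose $f_W$ has a nonzero component in $\bigotimes_k\mathcal E^{x_k}$, and let $I=\{k:x_k\ne0\}$. For $k\in I$, the base $x_k$ occurs in the $k$-th variable for some value of the other variables. An exponential polynomial $f$ whose largest base has modulus $\rho$ satisfies $\limsup\rho^{-l}|f(l)|>0$. Hence $|x_k|\le q^{-\sigma_k(W)}$. If $\sigma_k(W)$ is finite, equality is attained for some $P_n$-translate of $W$. This proves (a).

Now reduce modulo $\mathcal E^0$ in the factors $k\in I$. The resulting map on the Whittaker model factors through the Jacquet module for $U_I$, because the $U_k$, $k\in I$, generate $U_I$. It carries the normalized action of $z_k$ to the shift in $l_k$. So $(x_k)_{k\in I}$ is a joint generalized eigenvalue of the $z_k$ on that Jacquet module. Applied to $\tilde\pi$, this proves (b).

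For (c), the module $\tilde\pi_{U_I}$ has an irreducible subrepresentation $\rho$ with the given central character $\chi$. By Casselman's duality for Jacquet modules and Frobenius reciprocity, $\tilde\pi$ is a quotient of $\operatorname{Ind}_{M_I\bar U_I}^{G_n}\rho$. Pull back the Whittaker functional. By Rodier's theorem [CS, §1], on sections supported in $\bar U_IM_IU_I$ it has the form
$$f\mapsto\int_{U_I}\ell(f(u))\psi(u)\,du$$
with $\ell\ne0$. Take $f|_{U_I}$ equal to $v$ on $U_I\cap K_n$ and zero elsewhere, where $\ell(v)=1$. Its Whittaker function has the value $\delta_n^{1/2}(a)\chi(a)$ at the stated $a$. ∎

For $W\in\mathcal W$ and $V\in\widetilde{\mathcal W}$, put
$$\langle W,V\rangle_s=\int_{N_{n-1}\backslash G_{n-1}}W(h)V(h)|\det h|^s\,dh.$$

**Lemma 2.2** (Bernstein [Be]). *This integral converges for $\operatorname{Re}s$ large, is rational in $q^{-s}$, and is regular at $s=0$. The pairing $\langle\ ,\ \rangle_0$ is $G_n$-invariant.*

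*Proof.* The description of $f_W$ above gives convergence, rationality, and a uniform bound on the order of a pole at $0$. The leading Laurent coefficient at $0$ is a nonzero $P_n$-invariant pairing of $\pi$ with $\tilde\pi$. Every such pairing is $G_n$-invariant [Be, Theorem A], and therefore nondegenerate. If there were a pole, this coefficient would vanish on $\mathcal S\times\widetilde{\mathcal W}$, a contradiction. ∎

For $h\in G_r$ put
$$T_rW(h)=\int_{X_r}W(xh)\,dx=|\det h|^{r+1-n}\int_{X_r}W(hx)\,dx.$$

**Lemma 2.3** (cf. [JPSS, §2]). *The support of $x\mapsto W(hx)$ lies in a compact set independent of $h\in G_r$. For each $P_n$-stable subspace $\mathcal U\subset\mathcal W$ we have $T_r\mathcal U=|\det|^{r+1-n}\,\mathcal U|_{G_r}$. In particular $T_r\mathcal S=C_c^\infty(N_r\backslash G_r,\psi)$.*

*Proof.* Write $x=x_{r+1}\cdots x_{n-1}$, where $x_i$ differs from the identity only in row $i$. By (A), the elements $x_{n-1},\dots,x_{r+1}$ are bounded in turn. This gives the first assertion and one inclusion.

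For the other, start from $W_r\in\mathcal U$. Given $W_{i-1}$, use (B) with $f$ concentrated near $\mathbf e_i$ to find $W_i\in\mathcal U$ with $\int W_i(gx_i)\,dx_i=W_{i-1}(g)$ for $g\in G_{i-1}$. Then $\int_{X_r}W_{n-1}(hx)\,dx=W_r(h)$. The last assertion follows because $N_r\backslash G_r$ is closed in $N_{n-1}\backslash G_{n-1}$. ∎

## 3. Howe vectors

We recall the construction from [Ba2] and [Ch]. For $m\ge1$ and $d=\operatorname{diag}(1,\varpi^2,\dots,\varpi^{2k-2})$, let
$$J_{k,m}=d^m(I+M_k(\mathfrak p^m))d^{-m}=\{j:(j-I)_{ab}\in\mathfrak p^{m(1+2a-2b)}\}.$$
Let $N_{k,m}$, $A_{k,m}$, $\bar B_{k,m}$ be its intersections with $N_k$, $A_k$, $\bar B_k$. Then $J_{k,m}=N_{k,m}\bar B_{k,m}=\bar B_{k,m}N_{k,m}$. Comparing entries gives
$$\operatorname{vol}(N_{k,m})\operatorname{vol}(\bar B_{k-1,m})=1.\tag{3.1}$$
Let $E$ be the matrix with ones just below the diagonal and zeros elsewhere. The formula
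$$\psi_m\big(d^m(I+X)d^{-m}\big)=\psi(\varpi^{-2m}\operatorname{tr}EX)$$
defines a character of $J_{k,m}$. It equals $\psi$ on $N_{k,m}$ and is trivial on $\bar B_{k,m}$.

For $V\in\widetilde{\mathcal W}$ put
$$V_m=\operatorname{vol}(N_{n,m})^{-1}\int_{N_{n,m}}\psi(u)R(u)V\,du.$$
Then $V_m(I)=V(I)$. Choose $m_0$ so that $\bar B_{n,m_0}$ fixes $V$. For $m\ge m_0$ we have $R(j)V_m=\psi_m(j)^{-1}V_m$ for all $j\in J_{n,m}$.

For $g\in G_n$, let $L_i(g)$ be the largest absolute value of an $i\times i$ minor of the last $i$ rows, with $L_0=1$. The next lemma is a quantitative form of the support theorems of [Ba2] and [LM1].

**Lemma 3.1.** *Fix $c$ and $m\ge m_0$. There is a constant $C$ such that, if $h\in\Omega_c$, $u\in N_n$ and $V_m(hw_r^{-1}u)\ne0$, then $L_i(hw_r^{-1}u)\le CL_i(h)$ for all $i$.*

*Proof.* Write $g=hw_r^{-1}ud^m=u't\kappa$ with $u'\in N_n$, $t\in A_n$, $\kappa\in K_n$. Put $Y=\kappa E\kappa^{-1}$. Let $X\in M_n(\mathfrak p^m)$ be strictly upper triangular. Translating $gd^{-m}$ on the right by $d^m\kappa^{-1}(I+X)\kappa d^{-m}\in J_{n,m}$ gives
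$$\psi\Big(\sum_at_at_{a+1}^{-1}X_{a,a+1}\Big)=\psi(\varpi^{-2m}\operatorname{tr}YX).$$
Hence, modulo $\mathfrak p^m$, we have $Y_{a+1,a}\equiv\varpi^{2m}t_a/t_{a+1}$ and $Y_{ba}\equiv0$ for $b>a+1$.

Put $\ell(i)=\log_qL_i(g)$. Its second difference at $i$ is $\log_q|t_{n-i}/t_{n-i+1}|$. Suppose this is $\le0$. Then the lower left $i\times(n-i)$ block of $Y$ vanishes modulo $\mathfrak p$. Since $\kappa E=Y\kappa$, the span of the last $i$ rows of $\kappa$ modulo $\mathfrak p$ is stable under right multiplication by $E$. The only such subspace of dimension $i$ is spanned by the first $i$ coordinate vectors. So the lower left $i\times i$ minor $\Delta_i(\kappa)$ is a unit, and
$$L_i(g)=|\Delta_i(g)|\le|\Delta_i(hw_r^{-1})|\le L_i(h).\tag{3.2}$$
The inequality $L_i(g)\le L_i(h)$ also holds for $i=0$ and $i=n$.

Since $h\in\Omega_c$, the function $\gamma(i)=\log_qL_i(h)+c\,i(n-i)$ is concave. Choose $i$ where $\ell-\gamma$ is largest. Either $i\in\{0,n\}$, or the second difference of $\ell$ at $i$ is $\le0$. In both cases $\ell(i)\le\gamma(i)$ by (3.2). Therefore $\ell\le\gamma$ everywhere. Removing the fixed factor $d^m$ changes $L_i$ by a bounded factor. ∎

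The following kind of stability is familiar from [LM2, §2].

**Lemma 3.2.** *Let $\Phi$ be a smooth function on $G_r$, bi-invariant under $\bar B_{r,m_1}$. Then $\int_{N_{r,m}}\Phi(u)\psi(u)\,du$ is independent of $m\ge m_1$.*

*Proof.* Averaging $\Phi$ on both sides over $N_{r,m_1}$ against $\psi$ does not change these integrals. So we may assume that $\Phi$ transforms by $\psi_{m_1}^{-1}$ under $J_{r,m_1}$ on both sides. It suffices to show that $\Phi(u)\ne0$, $u\in N_r$, implies $u\in N_{r,m_1}$.

Put $v=d^{-m_1}ud^{m_1}$ and $\mathfrak m=M_r(\mathfrak p^{m_1})$. The lattice $\mathfrak m$ is self-dual for $\psi(\varpi^{-2m_1}\operatorname{tr}XY)$. If $\Phi(u)\ne0$, then $E-vEv^{-1}$ is orthogonal to $\mathfrak m\cap v\mathfrak mv^{-1}$, so it lies in $\mathfrak m+v\mathfrak mv^{-1}$. Thus $vE_1=E_2v$ for some $E_1,E_2\in E+\mathfrak m$.

Let $e$ be the first coordinate column. Since $ve=e$, we get $vE_1^ie=E_2^ie$ for all $i$. Both matrices $(e,E_je,\dots,E_j^{r-1}e)$, $j=1,2$, lie in $I+\mathfrak m$. Hence so does $v$. ∎

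For $r=0$, the next lemma comes from [Ch, Theorem 5.2]. In that case $w_0=I$ and the integral on the right is $V(I)W(I)$.

**Lemma 3.3.** *Let $W\in\mathcal W$ and $0\le r\le n-1$. For all large $m$, and $\operatorname{Re}s$ large,*
$$\operatorname{vol}(N_{n-r,m})\,\langle W,R(w_r^{-1})V_m\rangle_s=\int_{N_r\backslash G_r}V_m(hw_r^{-1})\,T_rW(h)\,|\det h|^s\,dh.$$

*Proof.* The function $V'=R(w_r^{-1})V_m$ transforms by $\psi_m^{-1}$ under $\operatorname{diag}(I_r,J_{n-r,m})$. It is fixed by the elements of $X_r$ with entries in $\mathfrak p^{-m}$. Write $b\in\bar B_{n-1}$ as
$$b=b_1\,x\,\operatorname{diag}(I_r,b_2,1),\qquad b_1\in\bar B_r,\ x\in X_r,\ b_2\in\bar B_{n-r-1}.$$
We claim that, for large $m$, $W(b)V'(b)\ne0$ forces $b_2\in\bar B_{n-r-1,m}$ and confines $x$ to a compact set depending only on $W$.

We check the rows $i=n-1,\dots,r+1$ in turn. Suppose the rows below the $i$-th satisfy the claim. Then $b=b'x'\beta$, where $b'\in\bar B_i$ is the upper left corner of $b$, the element $x'\in X_r$ is bounded, and $\beta\in\operatorname{diag}(I_r,\bar B_{n-r-1,m},1)$. For large $m$ we have $W(b)=(R(x')W)(b')$ and $V'(b)=V'(b')$. Only finitely many functions $R(x')W$ occur, so row $i$ is bounded by (A). Now apply (2.1) to $V'$, with $n_i(v)\in\operatorname{diag}(I_r,J_{n-r,m})$. This gives $(b-I)_{ia}\in\mathfrak p^{m(1+2i-2a)}$ for $r<a\le i$, and the claim follows.

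Enlarge the compact set to contain that of Lemma 2.3. On the resulting domain, for large $m$, we have $W(b)V'(b)=W(b_1x)V'(b_1)$. The measure is $|\det b_1|^{r+1-n}db_1\,dx\,db_2$. Integrate over $x$ and $b_2$ and use (3.1). ∎

## 4. Bessel functions

Fix $1\le r\le n-1$. For $h\in G_r$ put
$$\mathcal J_m(h)=\frac{\operatorname{vol}N_{n,m}}{\operatorname{vol}N_{n-r,m}}V_m(hw_r^{-1})=\iint V\begin{pmatrix}0&hu\\I_{n-r}&y\end{pmatrix}\psi(u)\psi(y_{n-r,1})\,dy\,du.\tag{4.1}$$
The integral is over $\left(\begin{smallmatrix}I&y\\&u\end{smallmatrix}\right)\in N_{n,m}$. The second equality holds because the factor $\operatorname{diag}(N_{n-r,m},I_r)$ of $N_{n,m}$ can be moved to the left through $hw_r^{-1}$.

**Lemma 4.1.** *For each $c$ there are $\phi\in\widetilde{\mathcal W}$ and $C$ such that, for all large $m$ and all $h\in\Omega_c$,*
$$\mathcal J_m(h)=\int_{N_{r,m}}\phi(hu)\psi(u)\,du.$$
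*Moreover, if $H(h)=\lambda\in\Lambda_c$, $u\in N_r$ and $\phi(hu)\ne0$, then $H(hu)$ lies in*
$$D(\lambda)=\Big\{\eta\in\Lambda_C:\ \sum_i\eta_i=\sum_i\lambda_i,\quad\sum_{i>k}\eta_i\ge\sum_{i>k}\lambda_i-C\ \text{ for all }k\Big\}.$$

*Proof.* For $m\ge m_0$ we may replace $V$ by $V_{m_0}$ in (4.1). The entries of $y$ are, up to sign, minors of the last $n-r$ rows, and $L_{n-r}(h)=1$. By Lemma 3.1, the integrand vanishes unless $y$ lies in a fixed lattice $\mathcal Y$. Put
$$\phi(g)=\int_{\mathcal Y}V_{m_0}\left(gw_r^{-1}\begin{pmatrix}I_{n-r}&y\\&I_r\end{pmatrix}\right)\psi(y_{n-r,1})\,dy.$$
This gives the formula. As $\mathcal Y$ is compact, Lemma 3.1 also gives $L_i(hu)\ll L_i(h)$ when $\phi(hu)\ne0$. These are the inequalities defining $D(\lambda)$. ∎

Every $\eta\in D(\lambda)$ has entries bounded below and a prescribed sum, so $\|\eta\|\ll1+\|\lambda\|$. Let $\phi_\lambda$ be the function on $G_r$ equal to $\phi$ on $H^{-1}(D(\lambda))$ and zero elsewhere. It lies in $C_c^\infty(N_r\backslash G_r,\psi^{-1})$.

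The sets $S_\nu=\{u\in N_r:H(\omega_ru)=\nu\}$ are compact. Hence, for $h$ in the open cell of $G_r$, the sequence $\mathcal J_m(h)$ is eventually constant. Its limit is a Whittaker functional of $V$, so it equals $\mathcal J(h)V(I)$ for a function $\mathcal J$. We extend $\mathcal J$ by zero to $G_r$.

We interpret (1.2) as the limit of the integrals over $N^{(r)}\cap N_{n,m}$. Put $h^\theta=\omega_r{}^th\,\omega_r$, so that $(hw_r^{-1})^\iota=w_r(h^\theta)^{-1}$. Taking $V=W^\iota$ shows that the limit exists and that $j^{(r)}_\pi(h)=\mathcal J((h^\theta)^{-1})$. Now $\mathcal J$ transforms by $\psi^{-1}$ under $N_r$ on both sides, while $\theta$ preserves $(N_r,\psi)$ and fixes $A_r\omega_r$ pointwise. Therefore
$$\mathcal J(h)=\mathcal J(h^\theta)=j_\pi^{(r)}(h^{-1}).\tag{4.2}$$
From here on, the function $V$ used to form $V_m$ and $\mathcal J_m$ satisfies $V(I)=1$.

For $\xi\in\mathcal O^{r-1}$ put $\psi_\xi(u)=\psi(\sum\xi_iu_{i,i+1})$ and
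$$\mathcal K_\xi(\nu)=\delta_r^{1/2}(\varpi^\nu)\int_{S_\nu}\psi_\xi(u)\,du.$$
We need two classical formulas. In both, $\alpha$ runs over the positive coroots.

- The Gindikin–Karpelevich formula [Ca, Theorem 3.1] says that $\sum_\nu\mathcal K_0(\nu)e^\nu=\prod_\alpha\frac{1-q^{-1}e^\alpha}{1-e^\alpha}$. So $\mathcal K_0(\nu)$ is within constant factors of the number of ways to write $\nu$ as a sum of positive coroots. In particular it grows polynomially, and $\mathcal K_0(\nu')\ll\mathcal K_0(\nu)$ for $\nu'\le\nu$.
- Suppose all $\xi_i\ne0$. The Casselman–Shalika formula [CS, Theorem 5.4] says that $\sum_\nu\mathcal K_\xi(\nu)e^\nu$ is $\prod_\alpha(1-q^{-1}e^\alpha)$ times an irreducible character of $SL(r,\mathbb C)$ divided by its lowest term. The coordinates of the highest weight are the valuations of the $\xi_i$. So $\mathcal K_\xi(\nu)=0$ unless $\|\nu\|\ll1+\max_i\operatorname{val}\xi_i$.

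Since $|\mathcal K_\xi|\le\mathcal K_0$, there is an $\varepsilon>0$ with
$$\int_{\mathcal O^{r-1}}|\mathcal K_\xi(\nu)|^2\,d\xi\ll q^{-2\varepsilon\|\nu\|}.\tag{4.3}$$
The Casselman–Shalika formula is used to obtain a similar saving in [CCLY]. For the torus averaging below, see [St] and [SV, §6.3].

Normalize $da$ so that $dh=\delta_r^{-1}(a)\,da\,du$ for $h=a\omega_ru$. Write $A^\mu=\varpi^\mu(A_r\cap K_r)$. If $|\Phi|$ is bi-invariant under $N_r$, integration over $H^{-1}(\lambda)$ in Iwasawa and in Bruhat coordinates gives, for a suitable Haar measure $d\kappa$,
$$\delta_r^{-1/2}(\varpi^\lambda)\int_{K_r}|\Phi(\varpi^\lambda\kappa)|\,d\kappa=\sum_\mu\mathcal K_0(\lambda-\mu)\,\delta_r^{-1/2}(\varpi^\mu)\int_{A^\mu}|\Phi(a\omega_r)|\,da.\tag{4.4}$$
For a function $f$ on $G_r$ put
$$\|f\|_\eta=\delta_r^{-1/2}(\varpi^\eta)\sup_{\kappa\in K_r}|f(\varpi^\eta\kappa)|,\qquad\|f\|^*_\mu=\sum_\eta\|f\|_\eta\,q^{-\varepsilon\|\eta-\mu\|}.$$

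**Lemma 4.2.** *Let $f_1\in C_c^\infty(N_r\backslash G_r,\psi^{-1})$ and $f_2\in C_c^\infty(N_r\backslash G_r,\psi)$ be right invariant under $A_{r,m_1}$. On the open cell put $O_{f_1}(h)=\int_{N_r}f_1(hu)\psi(u)\,du$.*

*(a) We have $\delta_r^{-1/2}(\varpi^\mu)\int_{A^\mu}|O_{f_1}(a\omega_r)|\,da\ll\|f_1\|_\mu^*$, with a constant depending only on $F$, $r$ and $m_1$. The function $O_{f_1}$ is locally integrable.*

*(b) We have*
$$\lim_{m\to\infty}\int_{N_r\backslash G_r}f_2(h)\int_{N_{r,m}}f_1(hu)\psi(u)\,du\,dh=\int_{N_r\backslash G_r}f_2(h)O_{f_1}(h)\,dh.$$

*Proof.* For $m\le\infty$, with $N_{r,\infty}=N_r$, put
$$B_\mu^m=\delta_r^{-1}(\varpi^\mu)\iint_{u_2^{-1}u_1\in N_{r,m}}\left(\int_{A^\mu}f_1(a\omega_ru_1)f_2(a\omega_ru_2)\,da\right)\psi(u_2^{-1}u_1)\,du_1du_2.$$
The inner integral and the domain are invariant under simultaneous conjugation of $u_1,u_2$ by $A_{r,m_1}$. The average of $\psi$ over these conjugations is $\psi$ times the characteristic function of
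$$N^\circ=\{u:|u_{i,i+1}|\le q^{m_1}\text{ for all }i\}.$$
So we may impose $u_2^{-1}u_1\in N^\circ$.

That characteristic function is the average of $\psi_\xi$ over $\xi\in(\mathfrak p^{m_1})^{r-1}$. By (4.3) and the Cauchy–Schwarz inequality,
$$\operatorname{vol}\{(u_1,u_2)\in S_{\nu_1}\times S_{\nu_2}:u_2^{-1}u_1\in N^\circ\}\ll\delta_r^{-1/2}(\varpi^{\nu_1+\nu_2})\,q^{-\varepsilon(\|\nu_1\|+\|\nu_2\|)}.$$
For $a\in A^\mu$ and $u\in S_\nu$ we have $H(a\omega_ru)=\mu+\nu$. It follows that, uniformly in $m$,
$$|B^m_\mu|\ll\|f_1\|_\mu^*\,\|f_2\|_\mu^*.\tag{4.5}$$

For $f_2=\bar f_1$ we have $B_\mu^\infty=\delta_r^{-1}(\varpi^\mu)\int_{A^\mu}|O_{f_1}(a\omega_r)|^2da$. This gives the inequality in (a), and (4.4) then gives local integrability.

The two sides of (b) are $\lim_m\sum_\mu B_\mu^m$ and $\sum_\mu B_\mu^\infty$. For each $\mu$ we have $B_\mu^m=B^\infty_\mu$ when $m$ is large, and the bound (4.5) is summable in $\mu$. So they are equal. ∎

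Define
$$\Xi(\lambda)=\delta_n^{-1/2}(\varpi^\lambda)\int_{K_r}|\mathcal J(\varpi^\lambda\kappa)|\,d\kappa.$$
On $A_r$ we have $\delta_n=\delta_r|\det|^{n-r}$. So (4.4) and the monotonicity of $\mathcal K_0$ give
$$\Xi(\lambda')\ll\Xi(\lambda)\qquad\text{for }\lambda'\le\lambda.\tag{4.6}$$

**Proposition 4.3.** *Fix $c$ and real numbers $t_k\le\tau_r(k)$, $1\le k\le r$. There is a constant $C$ such that, for $\lambda\in\Lambda_c$,*
$$\Xi(\lambda)\ll(1+\|\lambda\|)^C\,q^{-\sum_kt_kl_k(\lambda)}.$$

*Proof.* On $H^{-1}(\lambda)$ we have $\mathcal J=O_{\phi_\lambda}$. All the $\phi_\lambda$ are fixed by one group $A_{r,m_1}$. By (4.4) and Lemma 4.2(a),
$$\Xi(\lambda)\ll(1+\|\lambda\|)^C\max_{\eta\in D(\lambda)}\ \sup_{\kappa\in K_r}\ \delta_n^{-1/2}(\varpi^\eta)|\phi(\varpi^\eta\kappa)|.$$
We now apply Lemma 2.1(b). Let $\eta\in D(\lambda)$, and let $(I,y)$ be a polygon with $I\subset\{1,\dots,r\}$ and $l_k(\eta)=O(1)$ for $k\notin I$. It remains to prove that
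$$\sum_{k\in I}y(k)l_k(\eta)\ge\sum_{k\le r}t_kl_k(\lambda)-O(1).$$

Let $k_0=\max(I\cup\{0\})$. Then $\eta_i=O(1)$ for $i>k_0$. The $\lambda_i$ are bounded below, so the definition of $D(\lambda)$ gives $\lambda_i=O(1)$ for $i>k_0$ as well. This settles the case $k_0=0$.

Otherwise let $y'$ be the greatest convex minorant of $y$ on $[0,k_0]$. It arises by omitting some points of $I$, so it is again a polygon, by transitivity of Jacquet functors. Hence $y(k)\ge y'(k)\ge t_k$ for $1\le k\le k_0$.

Put $s_i=y'(i)-y'(i-1)$ for $i\le k_0$, and $s_i=s_{k_0}$ for $i>k_0$. This sequence is nondecreasing, so
$$\sum_is_i(\eta_i-\lambda_i)=\sum_{k<r}(s_{k+1}-s_k)\sum_{i>k}(\eta_i-\lambda_i)\ge-O(1).$$
The $l_k(\eta)$ and $l_k(\lambda)$ are bounded below. Therefore, up to bounded errors at each step,
$$\sum_{k\in I}y(k)l_k(\eta)\ge\sum_is_i\eta_i\ge\sum_is_i\lambda_i=\sum_{k\le k_0}y'(k)l_k(\lambda)\ge\sum_{k\le r}t_kl_k(\lambda).\qquad∎$$

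## 5. Kernel formula

By (4.2), we have $\mathcal I_r(s,W)=\int_{N_r\backslash G_r}\mathcal J(h)\,T_rW(h)\,|\det h|^s\,dh$.

**Proposition 5.1.** *Suppose that $\sigma_k(W)+\tau_r(k)+k(1+\operatorname{Re}s)>0$ for $1\le k\le r$. Then, for every $p\in P_n$, $\mathcal I_r(s,R(p)W)$ converges absolutely as a double integral.*

*Proof.* The $\sigma_k$ are invariant under $P_n$, so we may take $p=I$. Choose real numbers $t_k\le\tau_r(k)$ and $t_k'\le\sigma_k(W)$ with $t_k+t_k'+k(1+\operatorname{Re}s)>0$.

By Lemma 2.3, $\int|W(hx)|\,dx$ is a finite linear combination of functions $|W(hx_i)|$. These are supported in some $\Omega_c$. The set $N_r\backslash H^{-1}(\lambda)$ has measure a constant times $\delta_r^{-1}(\varpi^\lambda)$. On $A_r$ we have
$$\delta_r^{-1}\,\delta_n\,|\det|^{r+1-n}=|\det|.\tag{5.1}$$
By Lemma 2.1(a) and Proposition 4.3, the integral of the absolute value is
$$\ll\sum_{\lambda\in\Lambda_c}(1+\|\lambda\|)^C\,q^{-\sum_k(t_k+t_k'+k(1+\operatorname{Re}s))\,l_k(\lambda)}<\infty.\qquad∎$$

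*Proof of Theorem 1.* Convergence for large $\operatorname{Re}s$ follows from Proposition 5.1. Choose $c$ such that $T_rW$ is supported in $\Omega_c$, and let $\phi$ be as in Lemma 4.1. For $\lambda\in\Lambda_c$, let $\varphi_\lambda$ equal $T_rW$ on $H^{-1}(\lambda)$ and zero elsewhere. For large $m$,
$$\int\mathcal J_m\varphi_\lambda\,dh=\int_{N_{r,m}}\Phi_\lambda(u)\psi(u)\,du,\qquad\text{where }\ \Phi_\lambda(g)=\int_{N_r\backslash G_r}\phi(hg)\varphi_\lambda(h)\,dh.$$
The $\Phi_\lambda$ are bi-invariant under one open subgroup of $K_r$. By Lemma 3.2, the left side is constant for $m\ge m_1$, where $m_1$ does not depend on $\lambda$. By Lemma 4.2(b), with $f_1=\phi_\lambda$ and $f_2=\varphi_\lambda$, this constant is $\int\mathcal J\varphi_\lambda\,dh$.

Multiply by $|\det\varpi^\lambda|^s$ and sum over $\lambda$. By (4.1) and Lemma 3.3, for all large $m$ we obtain
$$\mathcal I_r(s,W)=\operatorname{vol}(N_{n,m})\,\langle W,R(w_r^{-1})V_m\rangle_s.$$
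By Lemma 2.2, the right side is rational and regular at $s=0$. Its value there is
$$\operatorname{vol}(N_{n,m})\,\langle R(w_r)W,V_m\rangle_0.$$
For large $m$ this equals $W(w_r)$, by Lemma 3.3 with $r=0$.

Finally, $|\det|$ is bounded on $\Omega_c$. So $\mathcal I_r(s,W)$ is a Laurent series in $q^{-s}$ with finitely many negative powers. If the integral converges absolutely at $s=0$, Abel's theorem identifies its value with that of the rational function. ∎

## 6. Absolute convergence

To prove the converse of Proposition 5.1, we must show that every polygon of $\tilde\pi$ with $I\subset\{1,\dots,r\}$ contributes to the size of $\mathcal J$.

For $W\in\mathcal W$ put $\widehat W=R(w_r^{-1})W^\iota$. This defines a bijection $\mathcal W\to\widetilde{\mathcal W}$. For $g\in G_r$ we have $\widehat W(g)=W(w_r(g^\theta)^{-1})$. So Theorem 1 gives, by analytic continuation,
$$\widehat W(g)=\int_{N_r\backslash G_r}\mathcal J(hg^\theta)\,T_rW(h)\,|\det h|^s\,dh\ \Big|_{s=0}.\tag{6.1}$$

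For $0\le r\le n-1$, let $\mathcal V_r\subset\widetilde{\mathcal W}$ be the span of $R(G_{r+1})\mathcal S^\iota$. The space $\mathcal S^\iota$ is stable under $Z_nP_n^\iota$, the stabilizer of the first coordinate line. Hence $R(g)\mathcal S^\iota$ depends only on the line spanned by the first column of $g$.

The first column of $w_r^{-1}$ is the $(r+1)$-st coordinate vector. Also, a vector $R(\gamma)W^\iota$ is unchanged by a small perturbation of $\gamma\in G_{r+1}$, so we may assume $\gamma_{r+1,1}\ne0$. It follows that
$$\mathcal V_r=\operatorname{span}\{R(u)\widehat W:\ u\in N_{r+1},\ W\in\mathcal S\}.\tag{6.2}$$

**Lemma 6.1.** *We have $\mathcal V_r|_{G_r}=\widetilde{\mathcal W}|_{G_r}$.*

*Proof.* We use induction on $r$. The case $r=0$ is clear. Let $r\ge1$ and $W\in\mathcal W$.

**Claim.** *There is $W'\in\mathcal S$ such that $\widehat W(g)=\widehat{W'}(g)$ for all $g\in G_r$ with $\mathbf e_rg$ sufficiently small.*

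Let $V'\in\widetilde{\mathcal W}$. By the choice of $Q$, there is a unique function $V'_\infty$ on $G_r$ which is annihilated by $Q(R(z_r))$ and agrees with $V'$ where the last row is small. The map $V'\mapsto V'_\infty$ is $G_r$-equivariant. It factors through the coinvariants for $U_r\cdot\operatorname{diag}(I_r,N_{n-r})$ and the character $1\otimes\psi^{-1}$. Up to a twist, these form the derivative $\tilde\pi^{(n-r)}$, which has finite length [BZ2]. So the image of the map is admissible.

Let $K'\subset K_r$ be a principal congruence subgroup fixing $W$. Let $\mathcal G$ be the space of $K'$-invariant functions of the form $(\widehat{W'})_\infty$ with $W'\in\mathcal S$. It is finite dimensional and stable under $R(z_r)$. We must show that $\widehat W_\infty\in\mathcal G$. It suffices to show that any finite combination of evaluations $f\mapsto\sum c_if(g_i)$ which vanishes on $\mathcal G$ also vanishes on $\widehat W_\infty$.

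Let $\varphi_\lambda$ be as in section 5. By Lemma 2.3, $\varphi_\lambda=T_rW_\lambda$ for some $W_\lambda\in\mathcal S$. By (6.1), $\widehat{W_\lambda}|_{G_r}$ is $K'$-invariant. Hence the sequence
$$a_\lambda(l)=\sum_ic_i\widehat{W_\lambda}(z_r^lg_i)=\sum_ic_i\int\mathcal J(z_r^lhg_i^\theta)\varphi_\lambda(h)\,dh$$
vanishes for large $l$. We need this uniformly in $\lambda$.

All the points $hg_i^\theta$ that occur lie in one set $\Omega_{c'}$. Take $\phi$ and $C$ as in Lemma 4.1 for $c'$. For $h\in\Omega_{c'}$ in the open cell and $l\ge0$,
$$\big(Q(R(z_r))\mathcal J\big)(z_r^lh)=\int_{N_r}\big(Q(R(z_r))\phi\big)(z_r^lhu)\,\psi(u)\,du.$$
By Lemma 4.1, the integrand vanishes unless the last row of $z_r^lhu$ has norm at most $q^{c'+C-l}$. By the choice of $Q$, it also vanishes when that row is small. So it vanishes identically for $l\ge l_0$, where $l_0$ does not depend on $h$.

Thus every $a_\lambda$ satisfies the recurrence $Q$ for $l\ge l_0$. Since $Q(0)\ne0$, we get $a_\lambda(l)=0$ for all $l\ge l_0$ and all $\lambda$. Multiply by $|\det\varpi^\lambda|^s$, sum over $\lambda$, and continue to $s=0$. By (6.1), $\sum c_i\widehat W(z_r^lg_i)=0$ for $l\ge l_0$. Hence $\sum c_i\widehat W_\infty(g_i)=0$, which proves the claim.

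Put $V'=\widehat W-\widehat{W'}$. By the claim and (A), $\mathbf e_rg$ lies in a compact subset of $F^r\setminus\{0\}$ on the support of $V'|_{G_r}$. Let $\gamma\in G_r$. By induction, $R(\gamma)V'$ agrees with an element of $\mathcal V_{r-1}\subset\mathcal V_r$ on $G_{r-1}$, and hence on $P_r$. By smoothness, $V'$ agrees with an element of $\mathcal V_r$ at all $g\in G_r$ with $\mathbf e_rg$ near $\mathbf e_r\gamma$. Finitely many of these neighborhoods cover the compact set. The operations in (B) preserve $\mathcal V_r$, so a partition of unity gives $V'|_{G_r}\in\mathcal V_r|_{G_r}$. ∎

Let $\mathbf 1_k\in\mathbb Z^r$ consist of $k$ ones followed by zeros, so that $z_k=\varpi^{\mathbf 1_k}$.

**Proposition 6.2.** *If $1\le k\le r$ and $\tau_r(k)<\infty$, there is a finite set $B\subset\mathbb Z^r$ such that*
$$\sum_{\beta\in B}\Xi(l\mathbf 1_k+\beta)\gg q^{-l\tau_r(k)}\qquad(l\ge0).$$

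*Proof.* Let $W\in\mathcal S$. By (6.1), (4.2) and Lemma 2.3, there is a compact set $\Sigma\subset G_r$ with $|\widehat W(a)|\ll\int_\Sigma|\mathcal J(ah)|\,dh$ for $a\in A_r$. Cover $\Sigma$ by finitely many sets $u\varpi^\beta K_r$ with $u\in N_r$. By (6.2) and Lemma 6.1, for every $V'\in\widetilde{\mathcal W}$ there is then a finite set $B$ with
$$\delta_n^{-1/2}(\varpi^\eta)|V'(\varpi^\eta)|\ll\sum_{\beta\in B}\Xi(\eta+\beta),\qquad\eta\in\mathbb Z^r.\tag{6.3}$$

Choose a polygon $(I,y)$ attaining $\tau_r(k)$, and take the corresponding $V'$ from Lemma 2.1(c). Let $k_1<k\le k_2$ be consecutive elements of $I\cup\{0\}$. For $l=(k_2-k_1)l'$ put
$$\eta=(k_2-k)l'\,\mathbf 1_{k_1}+(k-k_1)l'\,\mathbf 1_{k_2}.$$
The left side of (6.3) is then $q^{-ly(k)}$.

The $i$-th partial sum of $\mathbf 1_k$ is $\min(i,k)$, which is concave in $k$. Moreover $\eta$ and $l\mathbf 1_k$ have the same total sum. Hence $\eta\le l\mathbf 1_k$, and (4.6) gives the result for these $l$. Enlarging $B$ covers the other residue classes of $l$. ∎

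*Proof of Theorem 2.* Sufficiency is Proposition 5.1. Suppose that $\sigma_k(W)+\tau_r(k)+k\le0$ for some $k\le r$. By Lemma 2.1(a), after replacing $W$ by a $P_n$-translate, we may assume that
$$b_l=q^{l\sigma_k(W)}\delta_n^{-1/2}(z_k^l)|W(z_k^l)|$$
does not tend to zero.

Take $B$ from Proposition 6.2. Cover $\bigcup_{\beta\in B}\varpi^\beta K_r$ by finitely many cosets $K'\gamma_i$, where $K'\subset K_r$ is an open subgroup fixing $W$. Put $W_i=R(\gamma_i^{-1})W$. Then
$$\sum_i|W_i(z_k^l\varpi^\beta\kappa)|\ge|W(z_k^l)|\qquad(\beta\in B,\ \kappa\in K_r).$$
By Lemma 2.3, $|\det|^{r+1-n}W_i|_{G_r}=T_rW_i'$ for some $W_i'$ in the span of $R(P_n)W$. Each $\lambda$ has at most $|B|$ expressions as $l\mathbf 1_k+\beta$. So (5.1) and Proposition 6.2 give
$$\sum_i\int_{N_r\backslash G_r}|\mathcal J\cdot T_rW_i'|\,dh\ \gg\ \sum_{l\ge0}b_l\,q^{-l(\sigma_k(W)+\tau_r(k)+k)}=\infty.$$
Hence some $\mathcal I_r(0,R(p)W)$ is not absolutely convergent, even if the integration over $X_r$ is done first. ∎

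*Proof of Corollary 3.* Let $\pi_i$ correspond to a segment of $a_i$ supercuspidal representations of $G_{d_i}$. For integer vectors $b=(b_i)$ with $0\le b_i\le a_i$, put
$$|b|=\sum_id_ib_i,\qquad y^\pm(b)=\sum_id_ib_i\Big(\frac{a_i-b_i}{2}\pm e_i\Big).$$
By the geometric lemma [BZ2] and the Jacquet modules of segments [Ze, §9], the polygons are the broken lines through the points $(|b|,y^-(b))$, where $b$ runs through a componentwise increasing chain starting at $0$. Lemma 2.1(b) and (c), applied to $\pi$, give in the same way
$$\min_{W\in\mathcal W}\sigma_k(W)=\min_{|b|=k}y^+(b),$$
where an empty minimum is $\infty$.

Thus $\sigma_k(W)\ge k\min e_i$ and $\tau_r(k)\ge-k\max e_i$, and Theorem 2 gives sufficiency. A unitary generic representation has $|e_i|<1/2$ for all $i$ [Ta].

If all the $\pi_i$ are characters, then $\min_W\sigma_1(W)=\min e_i$ and $\tau_r(1)=-\max e_i$. The condition of Theorem 2 at $k=1$ gives necessity. ∎

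- The last proof makes the criterion for convergence for all $W$ explicit for every $\pi$.
- Absolute convergence of Bernstein's integrals does not imply that of the kernel formula. Take $n=3$ and $\pi=\rho|\det|^{e_1}\times\chi|\cdot|^{e_2}$, with $\rho$ unitary supercuspidal on $G_2$ and $\chi$ a unitary character. By Lemma 2.1(b), applied to $\pi$ and $\tilde\pi$, all the integrals $\langle W,V\rangle_0$ converge absolutely for every $e_1,e_2$. But $\tau_2(1)=-\max(e_1,e_2)$ and $\tau_2(2)=-2e_1$. So (1.1) converges absolutely for all $W$ exactly when $e_1-e_2<1$.
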